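\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CCC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

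\title{Severi's existence theorem over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Severi, an irreducible complex plane curve of degree $d$ can have any number of nodes permitted by the genus formula. We prove that the same is true over every infinite field, in every characteristic. In particular, every Severi variety of plane curves has a point over $\QQ$, although many of these varieties are not unirational. Over the field with $p$ elements we construct geometrically integral nodal plane curves of degree $d$ and of every possible genus $g\ge c\,d\log d$, where $c$ depends only on $p$. The proofs realize most of the nodes as the zeros of a section of a rank two bundle carrying a quadratic form. Over finite fields we combine this with a closed point sieve that requires only a logarithmic amount of positivity.
\end{abstract}
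\maketitle

\section{Introduction.}

Nodal plane curves are the most classical models of algebraic curves. The geometrically integral nodal curves of degree $d$ and geometric genus $g$ are parameterized by the Severi variety $V_{d,g}$, which is defined over the prime field. Such a curve has $\delta=\binom{d-1}{2}-g$ nodes, so that $0\le g\le\binom{d-1}{2}$. The geometry of $V_{d,g}$ has been studied for a century. This paper is about its most basic arithmetic property: {\em given a field $\kk$, for which $d$ and $g$ does $V_{d,g}$ have a $\kk$-point?}

In 1921, Severi \cite{Sev} showed that over $\CCC$ all the values of $g$ occur. He started from a union of $d$ general lines and smoothed some of its nodes while keeping the others. In the same year, Brusotti \cite{Bru} proved that nodes can be smoothed independently over $\RR$. Real curves with prescribed types of nodes were later constructed by Pecker \cite{Pec} and Shustin \cite{Shu}, and Tannenbaum \cite{Tan} extended Severi's method to other rational surfaces. The irreducibility of $V_{d,g}$ was proved by Harris \cite{Har} in 1986 in characteristic zero, and by Christ, He, and Tyomkin \cite{CHT} in 2023 in any characteristic. The smoothing of nodes is a local construction. It produces curves over $\RR$, over $\QQ_p$, or over $\kk((t))$, but it does not produce curves over $\QQ$ or over $\FF_p$.

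Rational points are, of course, available when $V_{d,g}$ is unirational over the ground field. This is so when the genus is small, and also when the nodes can be placed at general points of the plane. The latter situation was analyzed by Arbarello and Cornalba \cite{AC} in 1981 and by Treger \cite{Tre} in 1989. It requires $3\delta\le d(d+3)/2$, which leaves out about two thirds of the values of $\delta$. Unirationality fails in general. Indeed, for $3d\ge 2g+6$ the variety $V_{d,g}$ dominates the moduli space of curves of genus $g$, and this space is of general type for $g\ge 24$ by the theorems of Harris, Mumford, and Eisenbud \cite{HM,EH}. In this range the Bombieri--Lang conjecture predicts that $V_{d,g}(\QQ)$ is not dense.

In 2004, Poonen \cite{Poo04} proved a Bertini theorem over finite fields that allows finitely many Taylor conditions. It yields curves with any {\em fixed} number $\delta$ of nodes once $d$ is large in terms of $\delta$. His sieve has been extended in several directions, for instance to complete intersections \cite{BK} and to semiample linear systems \cite{EW}. We know of no version that produces a number of nodes of order $d^2$.

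Our first result, Theorem~\ref{thm:infinite}, answers the question for infinite fields: {\em if $\kk$ is infinite, then $V_{d,g}(\kk)\ne\emptyset$ for all $d$ and all $0\le g\le\binom{d-1}{2}$.} As far as we know, this is new already for $\kk=\QQ$. Our second result, Theorem~\ref{thm:finite}, concerns finite fields: {\em for every prime $p$ there is a constant $c$ such that $V_{d,g}(\FF_p)\neq\emptyset$ whenever $c\,d\log d\le g\le\binom{d-1}{2}$.} Thus, even over $\FF_2$, the proportion of the genera that are not covered is $O(\log d/d)$.

The idea is to avoid imposing most of the nodes. A curve with equation
$$aP^2+bPQ+cQ^2=0$$
is singular at the points $P=Q=0$, whatever $P$ and $Q$ are. More generally, one can take for $(P,Q)$ a section of a rank two bundle with a quadratic form. Equivalently, one projects a curve lying on a double plane; the relation between double planes and rank two bundles goes back to Schwarzenberger \cite{Sch}. The numbers of nodes obtained in this way have gaps of length less than $d$, and so few additional nodes can be imposed by linear conditions. Over an infinite field it remains to apply Bertini's theorem to a suitable linear system. Over $\FF_p$ we use a sieve. Its division of the closed points into three ranges, and its use of $p$-th powers to separate a function from its derivatives, are due to Poonen \cite{Poo03,Poo04}; the treatment of the points of large degree is a form of Ekedahl's geometric sieve \cite{Eke}. What we need in addition is uniformity, since the bundle, the double plane, and the imposed nodes all vary with $d$.

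We do not settle the case $g<c\,d\log d$ over small finite fields. Remark~\ref{rem:limit} explains why the sieve stops there. For each fixed $d$, only finitely many fields are left undecided; see Corollary~\ref{cor:fixedd}.

\subsection{Conventions and notation}
\begin{description}
\item[Fields] The letter $\kk$ stands for a field of arbitrary characteristic. If $\kk$ is infinite, then a {\em general} element of an affine or projective space over $\kk$ is a $\kk$-point of a suitable dense open subset. The degree of a closed point $\xi$ is the degree of its residue field $\kk(\xi)$.
\item[Curves] A {\em node} is a point of multiplicity two whose quadratic part $au^2+buv+cv^2$ satisfies $b^2-4ac\neq0$. Nodes are counted over the algebraic closure, and need not be rational. A curve is {\em nodal} if it has no other singular points. The {\em genus} is always the geometric genus.
\item[Linear systems] A space of sections of a line bundle {\em separates $1$-jets} at a geometric point $\xi$ if it surjects onto the sections modulo $\fm_\xi^2$. We write $\CI_W$ for the ideal sheaf of a subscheme $W$. The {\em standard charts} of $\PP^2$ are the complements of the three coordinate lines.
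\end{description}

\subsection{Plan of the paper.}
Section~\ref{sec:constr} splits the problem into two ranges and gives a construction over an infinite field for each of them. In Section~\ref{sec:norm} we introduce norm data, and describe the three examples used over $\FF_p$. Section~\ref{sec:sieve} contains the sieve. The main theorems are stated and proved in Section~\ref{sec:thms}. The standard results that we quote are collected in the appendix.

\section{Two constructions over an infinite field.}\label{sec:constr}

\subsection{The two ranges.}

\begin{claim}\label{cl:ranges}
Let $d\ge3$, and let $g,\delta\ge0$ satisfy $g+\delta=\binom{d-1}{2}$. Then one of the following holds:
\begin{enumerate}
\item[(I)] $g=(k-1)(l-1)-\nu$, where $k+l=d$, $1\le k\le l$, $0\le\nu\le l-k$, and $\nu=0$ if $k=1$;
\item[(II)] $\delta<\lfloor (d-1)^2/4\rfloor$.
\end{enumerate}
\end{claim}
\begin{proof}
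We have $\lfloor (d-1)^2/4\rfloor+\lfloor (d-2)^2/4\rfloor=\binom{d-1}{2}$. So if (II) fails, then $g\le\lfloor (d-2)^2/4\rfloor$, which is the value of $(k-1)(d-k-1)$ at $k=\lfloor d/2\rfloor$. Take the least $k\ge1$ with $g\le(k-1)(d-k-1)$, and set $l:=d-k$ and $\nu:=(k-1)(l-1)-g$. If $k=1$, then $g=\nu=0$. Otherwise $g>(k-2)l$, that is, $\nu\le l-k$.
\end{proof}

In the rest of this section $\kk$ is infinite.

\subsection{Projections of curves on a quadric.}

\begin{lemma}\label{lem:quadric}
Let $k,l,\nu$ be as in {\rm(I)}. Then $\PP^1\times\PP^1$ contains a geometrically integral nodal curve over $\kk$ of bidegree $(k,l)$ with exactly $\nu$ nodes.
\end{lemma}
\begin{proof}
For $k=1$ take a general curve. Let $k\ge2$. Since $\nu\le l-2$, we can write $\nu=\nu_1+\nu_2$ with $0\le 2\nu_i\le l-1$. Denote the coordinates on the two factors by $x=(x_0:x_1)$ and $y=(y_0:y_1)$. Choose forms $u(y),v(y)$ of degrees $\nu_1,\nu_2$ such that $uv$ has simple roots, and put $X:=x_0u(y)$ and $Y:=x_1v(y)$. The curves $X=0$ and $Y=0$ meet transversally in a set $W$ of $\nu$ points, one in each fiber $uv=0$. Consider the linear system of the forms
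$$G=AX^2+BXY+CY^2,$$
where $A,B,C$ have bidegrees $(k-2,l-2\nu_1)$, $(k-2,l-\nu)$, and $(k-2,l-2\nu_2)$. Its base locus is $W$. Every member is singular at $W$, and a general member has nodes there.

Let $\xi$ be a geometric point with $uv\neq0$ and, say, $X\ne0$. The forms $A$ and $B$ have positive degree in $y$. Hence the system contains the products of all linear forms in $y$ with $\lambda(x)\mu(y)X^2$ and with $\lambda(x)\mu'(y)XY$, for some forms $\lambda,\mu,\mu'$ not vanishing at $\xi$. Since $Y/X$ is a coordinate on the fiber through $\xi$, the system separates $1$-jets at $\xi$. By Fact~\ref{f:bertini}, a general member is geometrically irreducible, and smooth where $uv\ne0$.

On a fiber $u=0$ we have $G=CY^2$. For general $C$, the zeros of this restriction outside $W$ are simple, so they are smooth points of the curve. The fibers $v=0$ are treated in the same way.
\end{proof}

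The next lemma is the classical general projection argument; cf. \cite[IV.3]{Hart}. On a quadric it is short in any characteristic.

\begin{lemma}\label{lem:proj}
Let $\Gamma$ be a geometrically integral nodal curve of degree $d\ge3$ on a smooth quadric $S\subset\PP^3$. Then the projection from a general point $O$ maps $\Gamma$ birationally onto a nodal plane curve of degree $d$.
\end{lemma}
\begin{proof}
We may work over the algebraic closure. The curve $\Gamma$ is not planar, since $d\ge3$. Suppose that any two of its tangent lines meet. Then they all lie in a plane, or they all pass through a point $O'$. The first case is impossible. In the second case the tangent plane to $S$ at every point of $\Gamma$ contains $O'$, so $\Gamma$ lies in the polar plane of $O'$, which is impossible as well. Here we use that the bilinear form of a smooth quadric surface is non-degenerate in every characteristic.

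Therefore, the pairs of distinct smooth points of $\Gamma$ with coplanar tangent lines form a set of dimension at most one, and the chords joining them do not fill $\PP^3$. Choose $O$ outside these chords, outside $S$, outside the tangent lines of $\Gamma$, outside the tangent planes to $S$ at the nodes, and outside the cones over $\Gamma$ with vertices at the nodes. A line through $O$ contains at most two points of $\Gamma$. The projection is a local embedding at each point of $\Gamma$. If it identifies two points, then both are smooth, and the two branches of the image are transversal. The lemma follows.
\end{proof}

\subsection{Curves built on an inscribed polygon.}

\begin{proposition}\label{prop:polygon}
Let $d\ge3$ and $0\le\delta<\lfloor (d-1)^2/4\rfloor$. Then there is a geometrically integral nodal plane curve of degree $d$ over $\kk$ with exactly $\delta$ nodes.
\end{proposition}
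\begin{proof}
Set $\alpha:=\lfloor (d-1)/2\rfloor$, and write $\delta=\alpha\beta+\nu$ with $0\le\nu\le\alpha-1$. The number $\lfloor (d-1)^2/4\rfloor$ equals $\alpha^2$ if $d=2\alpha+1$, and $\alpha^2+\alpha$ if $d=2\alpha+2$. In both cases it follows that $2\beta\le d-2$.

Let $K=\{\kappa=0\}$ be a smooth conic with $K\simeq\PP^1_\kk$. Take a broken line made of $\nu+1$ consecutive chords of $K$, and $\alpha-\nu-1$ further chords. We choose the endpoints to be $\kk$-points, distinct except for the $\nu$ inner vertices of the broken line. Let $W$ be the set of these vertices, and let $P_0$ be the product of the equations of the $\alpha$ chords. Then $P_0=0$ has nodes at $W$, and meets $K$ transversally elsewhere.

Choose forms $Q$ and $c_1$ of degrees $\beta$ and $d-2\beta-2$ such that the curves $Qc_1=0$ and $P_0=0$ meet transversally and away from $K$. Products of general linear forms will do. Choose a form $b$ of degree $d-\alpha-\beta$ that vanishes at no point of $W\cup\{P_0=Q=0\}$. Since $\nu\le\alpha-1$, Fact~\ref{f:interp}(1) provides a form $H$ of degree $\alpha-2$ such that $bH+c_1Q$ vanishes on $W$; if $\nu=0$ we take $H=0$. For $\varepsilon\in\kk$ put
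$$P:=P_0+\varepsilon\kappa H,\qquad c:=\varepsilon\kappa c_1,\qquad G:=bP+cQ=bP_0+\varepsilon\kappa\,(bH+c_1Q).$$
The last expression shows that $G$ is singular at $W$ for every $\varepsilon$. The following conditions are open, and they hold for $\varepsilon=0$:
\begin{itemize}
\item the curves $P=0$ and $Qc_1=0$ meet transversally and away from $K$;
\item $b$ vanishes at no point of $Z:=\{P=Q=0\}$;
\item $G=0$ has nodes at $W$.
\end{itemize}
Fix $\varepsilon\ne0$ for which they hold. Since $P$ and $P_0$ agree on $K$, the curve $P=0$ passes through $W$ and meets $K$ transversally at its other points.

Now consider the linear system of the forms
$$F=aP^2+\lambda\,QG,\qquad \deg a=d-2\alpha\ge1,\quad\lambda\in\kk.$$
It separates $1$-jets where $P\ne0$. Its base locus is $\{P=cQ=0\}$, which is the disjoint union of $Z$, of $W$, and of a finite set $T$ of transversal intersections of $P=0$ and $c=0$. By Fact~\ref{f:bertini}, a general member is geometrically irreducible, and it is smooth away from $P=0$. If $\lambda\neq 0$, it meets $P=0$ only in the base locus.

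All members are singular at $Z\cup W$. The particular member $QG=Q(bP+cQ)$ has nodes at $Z$, because $b\neq0$ there, and at $W$, because $Q\ne0$ there. It is smooth at $T$, where its differential is $Q(b\,dP+Q\,dc)\ne0$. Hence a general member has nodes at $Z\cup W$ and is smooth at $T$. It has $\alpha\beta+\nu=\delta$ nodes.
\end{proof}

\section{Norm data.}\label{sec:norm}

In this section and the next one the ground field is $\FF_p$. General choices are no longer available, so we set up linear spaces in which all the conditions can be tested point by point on $\PP^2$.

\subsection{Norm data and markings.}

\begin{definition}\label{def:norm}
A {\em norm datum of degree $d$} is a pair $(\CE,N)$ of one of the following two kinds.
\begin{enumerate}
\item {\em Rank one:} $\CE=\CO_{\PP^2}(d)$ and $N(s)=s$. We put $\Delta:=\emptyset$, $S:=\PP^2$, $\pi:={\rm id}$, and $\CM:=\CE$.
\item {\em Rank two:} $\CE$ is a rank two bundle on $\PP^2$, and $N\colon\CE\to\CO(d)$ is a quadratic form. Locally $N(P,Q)=aP^2+bPQ+cQ^2$, and we require that $b^2-4ac$ is not identically zero. We denote its zero set by $\Delta$. We let $\pi\colon S\to\PP^2$ be the surface $N=0$ in the bundle of lines of $\CE$, and we let $\CM$ be the quotient of $\pi^*\CE$ by the tautological line subbundle.
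\end{enumerate}
A {\em marking} is a finite reduced subscheme $\widetilde W\subset S$ that is mapped isomorphically onto a subscheme $W\subset\PP^2\setminus\Delta$. We denote by $\CE_W\subseteq\CE$ the subsheaf of the sections whose image in $\CM$ lies in $\CI_{\widetilde W}^2\CM$.
\end{definition}

Let $w\in W$. In rank two, $\pi$ is an \'etale double cover near $w$, and it splits over the completed local ring $\widehat\CO_w$. Hence there are coordinates $(P,Q)$ on $\CE\otimes\widehat\CO_w$ in which
\begin{equation}\label{eq:local}
N(P,Q)=PQ,\qquad \CE_W\otimes\widehat\CO_w=\fm_w^2\oplus\widehat\CO_w .
\end{equation}
In rank one we write $s=P$, and $\CE_W$ is given by $P\in\fm_w^2$.

\begin{definition}\label{def:good}
Let $s\in H^0(\CE_W)$, and let $\xi\in\PP^2$ be a closed point.
\begin{enumerate}
\item If $\xi\in W$, then $s$ is {\em good at $\xi$} if the quadratic part of $P$ has non-zero discriminant and, in rank two, $Q(\xi)\neq0$.
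\item If $\xi\notin W$, then $s$ is {\em good at $\xi$} if either $N(s)\notin\fm_\xi^2$, or the rank is two, $\xi\notin\Delta$, and $s$ has a simple zero at $\xi$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:cubic}
Condition (1) depends only on the image of $s$ in the fiber $\CE_W\otimes\FF_p(\xi)$, which has dimension three or four. It says that a certain polynomial of degree at most three on this fiber does not vanish. The fiber contains vectors that satisfy it. Condition (2) depends only on the $1$-jet of $s$.
\end{remark}

\begin{lemma}\label{lem:good}
Assume that $S$ is geometrically irreducible and that $\CE_W(-1)$ is globally generated. Let $s\in H^0(\CE_W)$ be good at every closed point. Then $C=\{N(s)=0\}$ is a geometrically integral nodal curve of degree $d$. Its singular locus is $W$ in rank one, and the disjoint union of $W$ and the zero set of $s$ in rank two. Its normalization is obtained from the zero divisor $\Gamma\subset S$ of the image of $s$ in $\CM$ by resolving the nodes at $\widetilde W$.
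\end{lemma}
\begin{proof}
The description of the singularities follows from Definition~\ref{def:good} and \eqref{eq:local}. In rank one, $\Gamma=C$. In rank two, $\Gamma$ consists of the pairs $(\xi,L)$, where $L$ is an isotropic line containing $s(\xi)$. So $\Gamma\to C$ is an isomorphism where $s\ne0$, and it separates the two branches of $C$ at each zero of $s$. In both cases the only singular points of $\Gamma$ are the nodes at $\widetilde W$.

Let $\widetilde S$ be the blow-up of $S$ at $\widetilde W$, with exceptional divisor $E$. The strict transform $\widetilde\Gamma$ is the normalization of $C$, and it is the divisor of a section of $\CM(-2E)$. The image of $\pi^*\CE_W$ in $\CM$ is $\CI^2_{\widetilde W}\CM$. Thus $\CM(-2E)$ is the product of a globally generated line bundle and the pullback of $\CO(1)$. By Fact~\ref{f:conn}, $\widetilde\Gamma$ is geometrically connected. Being smooth, it is geometrically irreducible.
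\end{proof}

\begin{definition}\label{def:adm}
A norm datum of degree $d$ is {\em admissible} if it has the following properties:
\begin{enumerate}
\item[(a1)] on each standard chart, $\CE$ has a trivialization in which all its global sections, and the coefficients of $N$, are given by polynomials of degree at most $d$;
\item[(a2)] $S$ is geometrically irreducible, and over the complement of $\PP^2(\FF_p)$ it is smooth and $\pi$ is finite;
\item[(a3)] $|\Delta(\FF_q)|\le3q$ for every power $q$ of $p$;
\item[(a4)] for every closed point $\xi$ there is a vector $v_\xi\in\CE\otimes\FF_p(\xi)$ such that $N(s)\notin\fm_\xi^2$ for all local sections $s$ with $s(\xi)=v_\xi$.
\end{enumerate}
\end{definition}

Note that (a4) holds at every point where the form $N$ is not zero, since a non-zero quadratic form takes a non-zero value over any field.

\subsection{Three examples.}

\begin{example}\label{ex:A}
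The norm datum of rank one is admissible.
\end{example}

\begin{example}\label{ex:B}
Write $d=2\alpha+\epsilon$ with $\epsilon\in\{0,1\}$. Let $0\le\beta\le\alpha-3$, and set $t:=d-\alpha-\beta\ge3$. Put $\CE:=\CO(\alpha)\oplus\CO(\beta)$ and $N(P,Q):=aP^2+bPQ+cQ^2$, where
$$a=(x+z)^\epsilon,\qquad b=yz^{t-1},\qquad c=x^{2t-1}(x+z)^{1-\epsilon}.$$
We claim that this datum is admissible. Property (a1) is clear. The curve $\Delta$ is given by $y^2z^{2t-2}=4x^{2t-1}(x+z)$. It has at most $2q+1$ points over $\FF_q$, also for $p=2$, and (a3) follows. The form $N$ vanishes at a point only if $\epsilon=1$ and the point is $(0:1:0)$. There $b$ and $c$ vanish to order at least two and $da\neq0$, so the vector $(1,0)$ satisfies (a4).

It remains to check (a2). The surface $S$ contains the preimage of no curve in $\PP^2$. Over the chart $z=1$ its equation is $a(x)P^2+yPQ+c(x)Q^2=0$. This is linear in $y$ with coprime coefficients, so $S$ is geometrically irreducible. At a singular point over this chart we have $PQ=0$. If $Q=0$, then $a$ has a multiple root, which is not the case. If $P=0$, then $y=0$ and $x$ is a multiple root of $c$, so the point lies over $(0:0:1)$. Finally, at a point of $S$ over $z=0$, $x=1$ we have $P^2+Q^2=0$, hence $PQ\ne0$. As $t\ge 3$, the derivative of the equation with respect to $z$ equals $P^2$ or $Q^2$ there, and the point is smooth.
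\end{example}

\begin{example}\label{ex:C}
Let $\pi\colon\PP^1\times\PP^1\to{\rm Sym}^2\,\PP^1=\PP^2$ be the quotient by the exchange of the factors, so that $\pi^*\CO(1)=\CO(1,1)$. For $k+l=d$, put $\CE:=\pi_*\CO(k,l)$, and let $N$ be the norm: $N(G)=G(x,y)G(y,x)$. We regard $\PP^2$ as the space of binary quadratic forms, and take the values at $0,1,\infty$ as its coordinates. After a change of coordinate on $\PP^1$, each standard chart is the affine plane with coordinates $\sigma_1=x+y$ and $\sigma_2=xy$. On this chart $G=P+xQ$, where $P$ and $Q$ are polynomials in $\sigma_1,\sigma_2$ of degree at most $d$, and
$$N(G)=P^2+\sigma_1PQ+\sigma_2Q^2.$$
Thus $S=\PP^1\times\PP^1$ and $\CM=\CO(k,l)$. The curve $\Delta$ is a smooth conic if $p$ is odd, and a line if $p=2$. So this datum is admissible.
\end{example}

\subsection{Existence of markings.}
From now on we set
\begin{equation}\label{eq:me}
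m:=\lceil 21\log_pd\,\rceil,\qquad e:=2pm,
\end{equation}
and we assume that $d$ is sufficiently large in terms of $p$.

\begin{lemma}\label{lem:marking}
Consider one of the following situations:
\begin{enumerate}
\item Example~\ref{ex:A}, and $0\le\nu\le de$;
\item Example~\ref{ex:B} with $\beta\ge e$, and $0\le\nu\le de$;
\item Example~\ref{ex:C} with $e+7\le k\le l$, and $0\le\nu\le l$.
\end{enumerate}
Then there is a marking of degree $\nu$, consisting of at most three closed points, such that $\CE_W(-e)$ is globally generated.
\end{lemma}
\begin{proof}
We begin with (1) and (2), and work in the chart $z=1$. Let $n:=\lceil d^{2/3}\rceil$, and write $\nu=nn_1+n_2$ with $0\le n_2<n$. Then $n_1\le n$. The scheme $W$ will consist of a point $w_1$ of degree $nn_1$ and a point $w_2$ of degree $n_2$; a point of degree zero is omitted.

Fix $\theta$ of degree $n$ over $\FF_p$, and let $w_1=(\theta,\eta)$, where $\eta$ generates the field $\FF_q$, $q=p^{nn_1}$, over $\FF_p(\theta)$. In case (2) we require that $a(\theta)T^2+\eta T+c(\theta)$ has two distinct roots in $\FF_q$. This is possible. Indeed, $a(\theta)c(\theta)\ne0$, so the formula $\eta=-a(\theta)T-c(\theta)/T$ with $T\in\FF_q^*$ gives at least $(q-3)/2$ values with this property, while at most $2\sqrt q$ elements lie in proper subfields. Let $w_2=(0,\eta')$, where $\eta'\ne0$ has degree $n_2$. In case (2) the form $N$ equals $P(P+\eta'Q)$ at $w_2$. Thus $W=\{w_1,w_2\}$ lifts to a marking, and in case (2) the form $a$ vanishes nowhere on $W$.

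Let $u(x)$ be the minimal polynomial of $\theta$. The polynomials $x^iy^j$ with $1\le i\le n$, $0\le j<n_1$, and $u(x)y^j$ with $0\le j<n_2$, span $H^0(\CO_W)$. So $W$ imposes independent conditions on forms of degree $2n$, and $\CI_W(2n+1)$ is globally generated by Fact~\ref{f:interp}(2). The products of its sections with forms of degree $2n$ span $\CI_W/\CI_W^2$. Consequently, for $r\ge4n+2$ the sheaf $\CI_W^2(r)$ is globally generated, and $H^1(\CI_W^2(r))=0$. This proves (1), since $d-e\ge4n+2$. In case (2) the first summand of $\CE$ is not isotropic at $W$, so it maps isomorphically to $\CM$ near $\widetilde W$. We obtain an exact sequence
$$0\to\CI_W^2(\alpha-e)\to\CE_W(-e)\to\CO(\beta-e)\to0,$$
and (2) follows from $\alpha-e\ge4n+2$ and $\beta\ge e$.

In case (3), write $\nu=\nu_0+\nu_1+\nu_\infty$ with $0\le\nu_i\le\nu':=\lceil\nu/3\rceil$. For each $i\in\{0,1,\infty\}$ with $\nu_i>0$, choose a closed point $y_i\in\PP^1$ of degree $\nu_i$. For points of degree one, we make the choices $y_0=1$, $y_1=\infty$, $y_\infty=0$. Let $\widetilde W$ consist of the points $(i,y_i)$. It is disjoint from its image under the exchange of the factors, so it is a marking.

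Let $\ell_i(x)$ and $u_i(y)$ be the equations of $i$ and $y_i$, with $u_i=1$ if $\nu_i=0$. The forms $\ell_0\ell_1\ell_\infty$ and $u_i\prod_{j\ne i}\ell_j$ generate $\CI_{\widetilde W}$. Hence $\CI_{\widetilde W}(3,\nu')$ is globally generated. Since $k-e-1\ge6$ and $l-e\ge2\nu'$, so is $\CI^2_{\widetilde W}(k-e-1,l-e)$. As $\pi$ is finite, it follows that $\CE_W(-e)=\pi_*\big(\CI^2_{\widetilde W}(k-e,l-e)\big)$ is a quotient of a direct sum of copies of $\pi_*\CO(1,0)$. The latter bundle is generated by its global sections $1$ and $x$.
\end{proof}

\section{The sieve.}\label{sec:sieve}

Throughout this section, $(\CE,N)$ is an admissible norm datum of degree $d$ and rank $\rho\in\{1,2\}$. We fix a marking consisting of at most three closed points, and assume that $\CE_W(-e)$ is globally generated, with $m$ and $e$ as in \eqref{eq:me}. We let $s$ be a uniformly random element of the finite set $H^0(\CE_W)$. All implied constants depend only on $p$.

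\subsection{Bad jets.}
Let $U\simeq\AAA^2$ be a standard chart, with the trivialization given by (a1). The $1$-jets of sections of $\CE$ over $U$ form the affine space $J=U\times\AAA^{3\rho}$. Put $U^\circ:=U\setminus\PP^2(\FF_p)$. We call a jet over $U^\circ$ {\em bad} if it violates condition (2) of Definition~\ref{def:good}.

\begin{lemma}\label{lem:bad}
$ $
\begin{enumerate}
\item The bad jets form a union of at most three sets of dimension at most $3\rho-1$. Each of them is open in a closed subset of $J$ defined by equations of degree $O(d)$.
\item Let $\xi\in U^\circ$ be a closed point with residue field $\FF_q$. The proportion of bad jets at $\xi$ is at most $4q^{-3}$ if $\xi\notin\Delta$, and at most $q^{-2}$ if $\xi\in\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In rank one only the zero jet is bad. Let $\rho=2$. For $s=(P,Q)$ we have
\begin{equation}\label{eq:dN}
dN(s)=(2aP+bQ)\,dP+(bP+2cQ)\,dQ+\big(P^2da+PQ\,db+Q^2dc\big).
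\end{equation}
Suppose that $\xi\in\Delta$, and that $s(\xi)$ is a non-zero isotropic vector. Over the algebraic closure, the form $N$ at $\xi$ is the square of a linear form, so the first two terms of \eqref{eq:dN} vanish. The third term does not vanish, since $S$ is smooth at the point defined by $s(\xi)$. Such a jet is not bad. The bad jets are therefore the following:
\begin{enumerate}
\item[(i)] $\xi\in\Delta$ and $s(\xi)=0$;
\item[(ii)] $\xi\notin\Delta$, $s(\xi)=0$, and $dP\wedge dQ=0$;
\item[(iii)] $\xi\notin\Delta$, $s(\xi)\neq0$, $N(s(\xi))=0$, and $dN(s)=0$.
\end{enumerate}
In (iii), the vector $s(\xi)$ lies on one of at most two lines. The coefficients of $dP$ and $dQ$ in \eqref{eq:dN} do not both vanish, so $dN(s)=0$ amounts to two independent affine conditions on the derivatives. Thus each of the three sets has codimension at least three in $J$. At a given point their proportions are at most $q^{-2}$, $2q^{-3}$, and $2q^{-3}$.
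\end{proof}

\subsection{Points of small and medium degree.}
Let $Y_0$ be the reduced union of the closed points of $\PP^2$ of degree at most $6$. Its length $n_0$ depends only on $p$. For each $\xi\in Y_0$ fix a vector in $\CE_W\otimes\FF_p(\xi)$ such that every section with this value is good at $\xi$. Such vectors exist by (a4) and Remark~\ref{rem:cubic}. Let $\Omega$ be the event that $s$ takes all these values.

\begin{lemma}\label{lem:medium}
We have ${\rm Prob}(\Omega)\ge p^{-4n_0}$. Conditionally on $\Omega$, the section $s$ is good at all closed points of degree at most $m$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $Y\subset\PP^2$ be a finite subscheme of length at most $e+1$. The forms of degree $e$ surject onto $H^0(\CO_Y(e))$ by Fact~\ref{f:interp}(1), and $\CE_W(-e)$ is globally generated. Hence $H^0(\CE_W)\to H^0(\CE_W\otimes\CO_Y)$ is surjective. The choice $Y=Y_0$ gives the first assertion.

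Let $\xi$ be a closed point of degree $r$, where $7\le r\le m$, and put $q:=p^r$. Since $d$ is large, $n_0+3m\le 4m\le e$. So we may take for $Y$ the union of $Y_0$ and the subscheme defined by $\fm_\xi^2$. It follows that, conditionally on $\Omega$, the image of $s$ in $\CE_W\otimes\CO/\fm_\xi^2$ is uniformly distributed.

There are at most $2q^2$ closed points of degree $r$, and at most $3q$ of them lie on $\Delta$. By Lemma~\ref{lem:bad}(2), the conditional probability that $s$ fails to be good at one of those outside $W$ is at most $11/q$. At a point of $W$ of degree $r$ it is at most $3/q$, by Remark~\ref{rem:cubic} and Fact~\ref{f:count}(2). Altogether, the conditional probability of failure is at most
$$\sum_{r\ge7}\frac{11}{2^r}+3\cdot\frac{3}{2^7}=\frac{31}{128}<\frac12.\qedhere$$
\end{proof}

\subsection{Points of large degree.}

\begin{lemma}\label{lem:high}
The probability that $s$ fails to be good at some closed point of degree greater than $m$ is $O(1/d)$.
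\end{lemma}
\begin{proof}
It is enough to treat the points of one standard chart $U$, with coordinates $x,y$. We identify forms of degree $e$ with polynomials of degree at most $e$. Fix a basis of $H^0(\CE_W(-e))$. By (a1) it has $O(d^2)$ elements, and they are given on $U$ by polynomials of degree at most $d$. We will use the following consequence of Fact~\ref{f:interp}(3):
\begin{itemize}
\item[$(*)$] at a geometric point lying over a closed point of degree greater than $m$, the value of a uniformly random polynomial of degree at most $m$ is uniformly distributed in a set of at least $p^{m}$ elements.
\end{itemize}

{\em Step 1: the marked points.} Let $w\in W\cap U$ have degree greater than $m$. Choose basis elements $s_i$ that form a basis of $\CE_W\otimes\FF_p(w)$. If $s_0\in H^0(\CE_W)$ and the polynomials $h_i$ of degree at most $m$ are uniform and independent, then $s=s_0+\sum h_is_i$ is uniform. By Remark~\ref{rem:cubic}, $(*)$, and Fact~\ref{f:count}(2), it fails to be good at $w$ with probability at most $3p^{-m}$.

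{\em Step 2: from jets to values.} At every point of $U^\circ\setminus W$, some $\rho$ basis elements $s_1,\dots,s_\rho$ form a frame of $\CE$. There are $O(d^4)$ such tuples. Fix one of them, and let $U'\subseteq U^\circ\setminus W$ be the open set where it is a frame. Write
$$s=s_0+\sum_{i=1}^\rho\big(h_{i0}^p+x\,h_{i1}^p+y\,h_{i2}^p\big)s_i,$$
where $s_0\in H^0(\CE_W)$ and the polynomials $h_{ij}$ of degree at most $m$ are uniform and independent. Since $pm+1\le e$, this is a uniform element of $H^0(\CE_W)$. We fix $s_0$, and rename the $h_{ij}$ as $h_1,\dots,h_{3\rho}$.

The partial derivatives of $h_{i0}^p+xh_{i1}^p+yh_{i2}^p$ are $h_{i1}^p$ and $h_{i2}^p$. So the $1$-jet of $s$ at $\xi$ depends only on the {\em values} of the $h_j$. More precisely, it equals $\Psi(\xi,h_1(\xi),\dots,h_{3\rho}(\xi))$ for a polynomial map
$$\Psi\colon U\times\AAA^{3\rho}\to J$$
over $U$, of degree $O(d)$. Over $U'$ this map is bijective on geometric points. Let $X_0\subset U'\times\AAA^{3\rho}$ be the preimage of one of the sets in Lemma~\ref{lem:bad}(1). Then $\dim X_0\le3\rho-1$, and $X_0$ is open in a closed subset of $U\times\AAA^{3\rho}$ defined by equations of degree $O(d^2)$.

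{\em Step 3: cutting down $X_0$.} Let $T_1,\dots,T_{3\rho}$ be the coordinates on $\AAA^{3\rho}$, and set
$$X_j:=X_{j-1}\cap\{T_j=h_j(x,y)\},\qquad 1\le j\le3\rho.$$
The ambient space has dimension at most $8$. By Fact~\ref{f:count}(1), each $X_j$ has $O(d^{16})$ irreducible components over $\overline\FF_p$. Call a component {\em relevant} if it has a point lying over a closed point of $U$ of degree greater than $m$.

Fix $h_1,\dots,h_{j-1}$. If a given relevant component of $X_{j-1}$ is contained in $\{T_j=h_j\}$, then $h_j$ takes a prescribed value at a prescribed point of degree greater than $m$. By $(*)$ this has probability at most $p^{-m}$. Hence, outside an event of probability $O(d^{16}p^{-m})$, it happens for no $j$ and no relevant component. Every relevant component of $X_j$ lies in a relevant component of $X_{j-1}$. By induction, the relevant components of $X_j$ then have dimension at most $3\rho-1-j$. In particular, $X_{3\rho}$ has none. This means that the jet of $s$ avoids the chosen set of bad jets at all points of $U'$ of degree greater than $m$.

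Summing over the charts, the frames, and the sets of bad jets, we obtain the bound $O(d^{20}p^{-m})$. By \eqref{eq:me}, it is $O(1/d)$.
\end{proof}

\begin{proposition}\label{prop:sieve}
If $d$ is large enough in terms of $p$, then $\CE_W$ has a section that is good at every closed point.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:medium} and~\ref{lem:high}, the probability that $s$ is good everywhere is at least $\frac12p^{-4n_0}-O(1/d)$, which is positive.
\end{proof}

\section{Existence Theorems}\label{sec:thms}

\begin{theorem}[Infinite fields]\label{thm:infinite}
Let $\kk$ be an infinite field, and let $d\ge1$ and $0\le g\le\binom{d-1}{2}$ be integers. Then there is a geometrically integral nodal curve of degree $d$ and genus $g$ in $\PP^2_\kk$. In particular, $V_{d,g}(\QQ)\ne\emptyset$.
\end{theorem}
\begin{proof}
For $d\le2$ take a line or a smooth conic. For $d\ge3$ apply Claim~\ref{cl:ranges}. In case (I), the curve of Lemma~\ref{lem:quadric} has genus $(k-1)(l-1)-\nu=g$, and its degree in the Segre embedding is $d$. Lemma~\ref{lem:proj} turns it into the required plane curve. Case (II) is Proposition~\ref{prop:polygon}.
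\end{proof}

\begin{corollary}\label{cor:fixedd}
For each $d$, the conclusion of Theorem~\ref{thm:infinite} holds over all but finitely many finite fields.
\end{corollary}
\begin{proof}
The forms that define geometrically integral nodal curves of degree $d$ and genus $g$ make up a constructible subset of an affine space over $\ZZ$. If this set had no points over infinitely many finite fields, then it would have no points over a non-principal ultraproduct of these fields. The ultraproduct is an infinite field, which contradicts the theorem.
\end{proof}

\begin{theorem}[Finite fields]\label{thm:finite}
For every prime $p$ there is a constant $c$ with the following property. If $d\ge2$ and
$$c\,d\log d\le g\le\binom{d-1}{2},$$
then there is a geometrically integral nodal plane curve of degree $d$ and genus $g$ over $\FF_p$, and hence over every field of characteristic $p$.
\end{theorem}
\begin{proof}
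Let $e$ be as in \eqref{eq:me}. Choose $c$ so large that the hypothesis implies $g\ge(e+7)d$, and forces $d$ to be large enough for Lemma~\ref{lem:marking} and Proposition~\ref{prop:sieve}. In each of the three situations of Lemma~\ref{lem:marking}, Proposition~\ref{prop:sieve} then provides a section $s$ that is good everywhere. By Lemma~\ref{lem:good}, $C=\{N(s)=0\}$ is a geometrically integral nodal curve of degree $d$. It remains to choose the parameters so that $C$ has genus $g$. Put $\delta:=\binom{d-1}{2}-g$, and apply Claim~\ref{cl:ranges}.

In case (I) we have $k>g/d\ge e+7$, so we may use Example~\ref{ex:C} with the given $k,l,\nu$. The curve $C$ is birational to a curve of bidegree $(k,l)$ on $\PP^1\times\PP^1$ with $\nu$ nodes and no other singular points. Its genus is $(k-1)(l-1)-\nu=g$.

In case (II), put $\alpha:=\lfloor d/2\rfloor$, so that $\delta<\alpha^2$. If $\delta<\alpha e$, we use Example~\ref{ex:A} with $\nu=\delta$. Otherwise we use Example~\ref{ex:B} with
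$$\beta:=\min\{\lfloor\delta/\alpha\rfloor,\ \alpha-3\}\ge e,\qquad \nu:=\delta-\alpha\beta\le3\alpha.$$
The section $s$ of $\CO(\alpha)\oplus\CO(\beta)$ has only simple zeros, and there are $\alpha\beta$ of them. So $C$ has $\alpha\beta+\nu=\delta$ nodes.
\end{proof}

\begin{remark}\label{rem:limit}
The lower bound on $g$ enters only through the inequality $k\ge e+7$. The sieve perturbs a section by polynomials of degree $e$ on $\PP^2$, and a curve of bidegree $(k,l)$ admits such perturbations only if $k\ge e$. For smaller $k$ one can still perturb by polynomials on one factor of $\PP^1\times\PP^1$. However, the condition at a node of the projection then involves the values of a single random polynomial at two different points, and Step 3 in the proof of Lemma~\ref{lem:high} does not apply. We expect that $V_{d,g}(\FF_p)\neq\emptyset$ for all $g$ when $d$ is large, but we have no proof.
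\end{remark}

\section{Appendix}

We list the standard facts used above. They hold in any characteristic.

\begin{fact}\label{f:bertini}
Let $V$ be a linear system on a smooth projective geometrically irreducible surface. Assume that $V$ has finite base locus, and separates $1$-jets on a dense open set $U$. Then a general member of $V$ is smooth along $U$, and its support is geometrically irreducible. The first statement holds because a singularity at a given point of $U$ imposes three independent conditions. The second is Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jou}, since the image of the map defined by $V$ is a surface.
\end{fact}

\begin{fact}\label{f:conn}
Let $L$ be a globally generated line bundle on an irreducible projective surface over an algebraically closed field, and assume that the image of the associated morphism is a surface. Then the zero set of every section of $L$ is connected. After normalization and Stein factorization, this is the connectedness of ample divisors on a normal projective surface \cite[III.7.9]{Hart}.
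\end{fact}

\begin{fact}\label{f:interp}
Let $Y\subset\PP^2$ be a finite subscheme of length $n$.
\begin{enumerate}
\item The forms of degree $r\ge\max\{n-1,0\}$ surject onto $H^0(\CO_Y(r))$; see \cite[Lemma 2.1]{Poo04}.
\item If the forms of degree $r\ge0$ surject onto $H^0(\CO_Y(r))$, then $\CI_Y(r+1)$ is globally generated. This is Castelnuovo--Mumford regularity \cite[Lecture 14]{Mum}.
\item If $Y$ is a closed point of $\AAA^2$, then the image in its residue field of the polynomials of degree at most $r$ has dimension at least $\min\{r+1,n\}$; see \cite[Lemma 2.5]{Poo04}.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:count}
$ $
\begin{enumerate}
\item A closed subset of $\AAA^n$ defined by any number of equations of degree at most $D\ge1$ has at most $D^n$ geometric irreducible components. This is the B\'ezout inequality \cite{Hei}.
\item Let $f$ be a non-zero polynomial of degree at most $D$ over a field. If its arguments are chosen independently and uniformly from a finite set of $M$ elements, then $f$ vanishes with probability at most $D/M$. This is the Schwartz--Zippel lemma \cite{Schw}.
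\end{enumerate}
\end{fact}

\end{document}
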